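\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\bk}{\Bbbk}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mProj}{\operatorname{mProj}}
\newcommand{\Proj}{\operatorname{Proj}}

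\title[Naturality of support via Carlson modules]{Naturality of support for small quantum groups via Carlson modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Coulembier's theorems that cohomological support for small quantum groups, and for their Borel subalgebras, is natural under restriction to Levi subalgebras. The proof rests on finite generation of cohomology, a grading and Carlson modules. It applies to all finite dimensional modules, so the assumption that the module lifts to Lusztig's big quantum group can be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

When a module over a restricted Lie algebra is restricted to a restricted subalgebra, its support variety gets intersected with that subalgebra. This property, known as naturality, comes from the description of support by rank varieties in \cite{FP}. For the small quantum group $u_\zeta(\fg)$, supports lie in the nilpotent cone of $\fg$ by \cite{GK}, but a comparable description is lacking.

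Let $\fb\subset\fg$ be the standard Borel subalgebra, let $\fg_I\subset\fg$ be the semisimple part of a standard Levi subalgebra, and put $\fb_I=\fb\cap\fg_I$. Naturality for $\fb\subset\fg$ was posed as a question by Bendel, Nakano, Parshall and Pillen in \cite[(8.5.3)]{BNPP}. Naturality for $\fg_I\subset\fg$ was conjectured for tilting modules by Coulembier, Etingof and Ostrik \cite{CEO}, who needed it to classify tensor ideals of abelian type.

Coulembier \cite{Co} recently proved naturality for $\fb_I\subset\fb$, and deduced it for $\fg_I\subset\fg$ when the module lifts to Lusztig's big quantum group. His first step applies the hypersurface support of Negron and Pevtsova \cite{NP}, and its comparison with cohomological support, to Ore extensions inside the De Concini--Kac form. His second step needs naturality for $\fb\subset\fg$ for modules that lift. This statement is due to Boe, Kujawa and Nakano \cite{BKN}. It is reproved in \cite{Co} from a theorem of Drupieski \cite{Dr}, an analysis of minimal parabolic subalgebras and an induction over the Weyl group.

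Here we treat all three inclusions by one argument, which uses none of these tools and needs no lift. Take $\fb\subset\fg$ as an example. Choose generators of the cohomology ring of $u_\zeta(\fg)$ that are weight vectors. For weight reasons, each of them vanishes on $u_\zeta(\fb)$ or on the opposite nilpotent subalgebra $u^-$. Let $L$ be the tensor product of the Carlson modules of the generators of the first kind. Then $L$ is free over $u^-$. It is also graded, so it is filtered by baby Verma modules. Thus a module whose support contains that of $u_\zeta(\fb)$ is built from modules induced from $u_\zeta(\fb)$, and for a product of Carlson modules this implies naturality. The grading is needed on $L$ only, which is why the module being restricted can be arbitrary.

The ingredients are standard, and our contribution is their combination. Carlson modules come from \cite{Ca}, and Lemma~\ref{lem:Carlson} is a version of \cite[Proposition~3]{PW} and \cite[Theorem~2.5]{FW}. The criterion for a baby Verma filtration is that of \cite[II.11.2]{Ja}. For Frobenius kernels, such filtrations were studied by means of support varieties in \cite{FR}. We include proofs of the versions we use.

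Section~\ref{sec:supp} contains a criterion for naturality, and Section~\ref{sec:graded} verifies it for graded Hopf algebras with a triangular structure. In Sections~\ref{sec:Borel} and~\ref{sec:Full} we specialise to $u_\zeta(\fb)$ and $u_\zeta(\fg)$.

\subsection*{Use of AI} The argument and the text of this note were produced by an AI model.

\section{Support and Carlson modules}\label{sec:supp}

Let $\bk$ be an algebraically closed field. Hopf algebras over $\bk$, and modules over them or their subalgebras, are always finite dimensional. Recall that such a Hopf algebra $H$ is free, on either side, over any Hopf subalgebra $B$, see \cite{NZ}. We write $\Ind_B^H=H\otimes_B-$.

\subsection{Cohomological support}

\subsubsection{}\label{sec:fg}
For a Hopf algebra $H$, the commutative graded algebra $E_H=\Ext^{2\bullet}_H(\bk,\bk)$ acts on each $\Ext^\bullet_H(Y,X)$ by
\begin{equation}\label{eq:action}
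\eta\cdot\phi\;=\;(\eta\otimes X)\circ\phi\;=\;\phi\circ(\eta\otimes Y).
\end{equation}
Yoneda composition is $E_H$-bilinear, so long exact sequences of extension groups are $E_H$-linear. Throughout Sections~\ref{sec:supp} and~\ref{sec:graded} we assume:
\begin{itemize}
\item[(fg)] The algebra $E_H$ and all the $E_H$-modules $\Ext^\bullet_H(Y,X)$ are finitely generated.
\end{itemize}

Let $\mProj E_H$ be the set of closed points of $\Proj E_H$, and write $V(-)$ for zero loci in it. The support $\Supp T$ of a finitely generated graded $E_H$-module $T$ is the zero locus of its annihilator. It is empty if and only if $T$ is finite dimensional, and the support of an extension is the union of the two supports. By Nakayama's lemma, $\Supp(T/cT)=V(c)\cap\Supp T$ for homogeneous $c\in E_H$. We put
\[\cV_H(Y,X):=\Supp\Ext^\bullet_H(Y,X)\qquad\mbox{and}\qquad\cV_H(M):=\cV_H(M,M).\]

\subsubsection{}\label{sec:rel}
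For a Hopf subalgebra $B\subset H$ and an $H$-module $M$, let $\cV_H^B(M)\subset\mProj E_H$ be the zero locus of the kernel of
\[E_H\to\Ext^\bullet_B(M,M),\qquad\eta\mapsto(\eta\otimes M)|_B.\]
This morphism factors through $\Ext^\bullet_H(M,M)$ and through $E_B$, so
\begin{equation}\label{eq:easy}
\cV_H^B(M)\;\subset\;\cV_H(M)\cap\cV_H^B(\bk).
\end{equation}

\begin{definition}\label{def:nat}
Support is {\bf natural} for $B\subset H$ if \eqref{eq:easy} is an equality for every $H$-module $M$.
\end{definition}

If $E_H\to E_B$ is surjective, then $\mProj E_B$ is a closed subset of $\mProj E_H$ and $\cV_H^B(M)=\cV_B(M)$. In that case naturality takes the familiar form
\begin{equation}\label{eq:nat}
\cV_B(M)\;=\;\cV_H(M)\cap\mProj E_B.
\end{equation}

\subsection{A criterion for naturality}

\subsubsection{}\label{sec:Carlson}
Write $\overline H$ for the kernel of the counit, and let $Q_i=H\otimes\overline H^{\otimes i}$ be the terms of the normalised bar resolution of $\bk$. Let $\Omega^d$ be the cokernel of $Q_{d+1}\to Q_d$. A cocycle representing a non-zero class $c\in E_H$ of degree $d>0$ gives a surjection $\hat c:\Omega^d\to\bk$. Its kernel $L_c$ is a {\bf Carlson module} for $c$.

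In this subsection, $c_1,\ldots,c_s\in E_H$ are non-zero homogeneous classes of positive degree, and
\[L\;=\;L_{c_1}\otimes\cdots\otimes L_{c_s}.\]
For $s=0$ this means $L=\bk$.

\begin{lemma}\label{lem:Carlson}
For every $H$-module $X$, we have $\cV_H(L,X)=V(c_1,\ldots,c_s)\cap\cV_H(\bk,X)$.
\end{lemma}
\begin{proof}
By induction it is enough to show $\cV_H(L_c\otimes Y,X)=V(c)\cap\cV_H(Y,X)$ for every $H$-module $Y$. Put $T=\Ext^\bullet_H(Y,X)$. Since $Q_\bullet\otimes Y$ is a projective resolution of $Y$, dimension shifting identifies $\Ext^i_H(\Omega^d\otimes Y,X)$ with $T^{i+d}$ for $i>0$, and the map induced by $\hat c\otimes Y$ with multiplication by $c$. For $i>0$ we get exact sequences
\[T^i\xrightarrow{\;c\;}T^{i+d}\to\Ext^i_H(L_c\otimes Y,X)\to T^{i+1}\xrightarrow{\;c\;}T^{i+1+d}.\]
So, outside finitely many degrees, $\Ext^\bullet_H(L_c\otimes Y,X)$ is an extension of $\ker(c:T\to T)$ by $T/cT$. The support of $T/cT$ is $V(c)\cap\Supp T$, and this set contains the support of the kernel.
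\end{proof}

Call an $H$-module {\bf $B$-filtered} if it has a finite filtration whose subquotients are of the form $\Ind_B^HY$, for $B$-modules $Y$.

\begin{proposition}\label{prop:crit}
Let $B\subset H$ be a Hopf subalgebra. If all $c_i$ restrict to zero on $B$ and $L$ is $B$-filtered, then support is natural for $B\subset H$.
\end{proposition}
\begin{proof}
Let $M$ be an $H$-module and put $X=M\otimes M^\ast$. Adjunction gives an isomorphism of $E_H$-modules $\Ext^\bullet_H(M,M)\cong\Ext^\bullet_H(\bk,X)$. Since $\cV_H^B(\bk)\subset V(c_1,\ldots,c_s)$, Lemma~\ref{lem:Carlson} yields
\[\cV_H(M)\cap\cV_H^B(\bk)\;\subset\;\cV_H(L,X)\;\subset\;\bigcup_j\cV_H(\Ind_B^HY_j,X),\]
where the $\Ind_B^HY_j$ are the subquotients of the filtration. By \eqref{eq:action}, a class $\eta\in E_H$ acts on
\[\Ext^\bullet_H(\Ind_B^HY_j,X)\;\cong\;\Ext^\bullet_B(Y_j,X)\]
by composition with $(\eta\otimes M\otimes M^\ast)|_B$. This is zero whenever $(\eta\otimes M)|_B$ is zero. Hence each term of the union lies in $\cV_H^B(M)$.
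\end{proof}

\section{Graded Hopf algebras}\label{sec:graded}

Let $H=\bigoplus_{j\in\mZ}H_j$ be a graded Hopf algebra satisfying (fg). Modules are ungraded unless we say otherwise.

\subsection{Definitions}

\begin{definition}
A {\bf triangular structure} on $H$ is a pair of graded Hopf subalgebras $P^+\subset H_{\ge0}$ and $P^-\subset H_{\le0}$, with the same degree zero part $A$, such that multiplication $P^+\otimes_AP^-\to H$ is bijective.
\end{definition}

We fix such a structure. Note that $A=P^+\cap P^-$ is a Hopf subalgebra. Applying the antipode shows that $P^-\otimes_AP^+\to H$ is also bijective. We may therefore exchange $P^+$ and $P^-$ by negating the grading.

\subsubsection{}
The projection $\pi:P^+\to A$ onto degree zero is a Hopf algebra retraction. For any such retraction, the coinvariants
\[N\;:=\;\{x\in P^+\mid(\mathrm{id}\otimes\pi)\Delta(x)=x\otimes1\}\]
form a subalgebra for which multiplication $N\otimes A\to P^+$ is bijective, see \cite[Theorem~3]{Ra}. Here $N$ is graded, and looking at degree zero shows $N_0=\bk$. So $N$ is a local algebra with radical $\overline N=N_{>0}$, and multiplication gives a bijection
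\begin{equation}\label{eq:NP}
N\otimes P^-\;\xrightarrow{\sim}\;H.
\end{equation}

\subsubsection{}\label{sec:weights}
Let $R\subset H$ be a graded subalgebra, with augmentation ideal $\overline R$. We say that a bar cochain $\overline R^{\otimes i}\to\bk$ has {\bf weight} $w$ if it vanishes outside the degree $w$ part of $\overline R^{\otimes i}$. This defines a second grading on the algebra $\Ext^\bullet_R(\bk,\bk)$, which is preserved by restriction. Since $P^-\subset H_{\le0}$ and $\overline N\subset H_{>0}$, a class in $E_H$ of positive cohomological degree and weight $w$ restricts to zero
\begin{itemize}
\item on $P^-$, if $w>0$;
\item on $N$, if $w\le0$.
\end{itemize}

\subsection{Filtrations of Carlson modules}

Choose finitely many non-zero generators of $E_H$, of positive cohomological degree and homogeneous for both gradings. Let $c_1,\ldots,c_s$ be those of positive weight, so they restrict to zero on $P^-$. We represent each $c_i$ by a cocycle of the same weight. Its kernel $L_{c_i}$ is then a graded $H$-module.

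\begin{proposition}\label{prop:filt}
The module $L=L_{c_1}\otimes\cdots\otimes L_{c_s}$ is $P^-$-filtered.
\end{proposition}
\begin{proof}
We first show that $L$ is free over $N$. Consider the coinduced $H$-module $C=\Hom_N(H,\bk)$. By \eqref{eq:NP}, $H$ is a free left $N$-module, so
\[\Ext^\bullet_H(-,C)\;\cong\;\Ext^\bullet_N(-,\bk).\]
By \eqref{eq:action}, $E_H$ acts on $\Ext^\bullet_H(\bk,C)\cong\Ext^\bullet_N(\bk,\bk)$ through restriction to $N$. By \ref{sec:weights}, all generators other than the $c_i$ act as zero. Every generator of $E_H$ thus vanishes on
\[V(c_1,\ldots,c_s)\cap\cV_H(\bk,C)\;=\;\cV_H(L,C),\]
where the equality is Lemma~\ref{lem:Carlson}. This set is therefore empty, so $\Ext^\bullet_N(L,\bk)$ is finite dimensional. Consequently, the minimal free resolution $F_\bullet$ of $L$ over $N$ has finite length $n$. If $n>0$, then $F_n\neq0$ embeds in $\overline NF_{n-1}$. This is impossible, because a non-zero element of top degree in $N$ annihilates $\overline NF_{n-1}$ but not $F_n$. Hence $L$ is free over $N$.

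It remains to show that every graded $H$-module $Y\neq0$ which is free over $N$ is $P^-$-filtered. Let $X$ be the lowest non-zero graded component of $Y$. For degree reasons, $X$ is a $P^-$-submodule and $X\cap\overline NY=0$. Extend $X$ to a vector space complement $X'$ of $\overline NY$ in $Y$. The action map $N\otimes X'\to Y$ is surjective by Nakayama's lemma, and then bijective by dimension, as $Y$ is free. By \eqref{eq:NP}, the morphism of $H$-modules
\[\Ind_{P^-}^HX\;\cong\;N\otimes X\;\to\;Y\]
is thus injective. Its cokernel is graded, and is isomorphic to $N\otimes(X'/X)$ as an $N$-module. We conclude by induction on $\dim Y$.
\end{proof}

\begin{theorem}\label{thm:general}
Support is natural for each of the Hopf subalgebras $P^+$, $P^-$ and $A$ of $H$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:filt} and symmetry, for each sign there is a $P^\pm$-filtered tensor product $L^\pm$ of Carlson modules of classes that restrict to zero on $P^\pm$. Proposition~\ref{prop:crit} gives the claim for $P^\pm$.

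All these classes restrict to zero on $A$, so for $A$ it suffices to show that $L^-\otimes L^+$ is $A$-filtered. This module is filtered by modules of the form $\Ind_{P^-}^HX\otimes\Ind_{P^+}^HY$. Since $H\cong P^-\otimes_AP^+$, the restriction of $\Ind_{P^+}^HY$ to $P^-$ is $\Ind_A^{P^-}Y$. The tensor identity, which holds on both sides because the antipode is bijective, now gives
\[\Ind_{P^-}^HX\otimes\Ind_{P^+}^HY\;\cong\;\Ind_{P^-}^H\big(X\otimes\Ind_A^{P^-}Y\big)\;\cong\;\Ind_A^H(X\otimes Y).\qedhere\]
\end{proof}

\section{The small quantum Borel}\label{sec:Borel}

From now on $\bk=\mC$.

\subsection{Set-up}

\subsubsection{}\label{sec:data}
Our hypotheses are those of \cite{Co}. Let $\fg$ be a semisimple Lie algebra of rank $r$, with nilpotent cone $\cN$ and standard Borel subalgebra $\fb$ with nilradical $\fn$. Let $\zeta$ be a root of unity of odd order $\ell$. We assume that $\ell$ exceeds the Coxeter number of every simple factor of $\fg$, and that $3\nmid\ell$ if a factor has type $G_2$.

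The small quantum group $u_\zeta(\fg)$ of \cite{Lu}, with $K_i^\ell=1$ imposed, is generated by grouplike elements $K_i$ and skew-primitive elements $e_i,f_i$, for $1\le i\le r$. Let $u^+$, $u^0$ and $u^-$ be the subalgebras generated by the $e_i$, the $K_i$ and the $f_i$ respectively. Then $u^0$ is the group algebra of $(\mZ/\ell)^r$, conjugation by $K_i$ rescales $e_j$ and $f_j$, and $[e_i,f_j]\in u^0$. Multiplication gives a bijection
\begin{equation}\label{eq:tri}
u^+\otimes u^0\otimes u^-\;\xrightarrow{\sim}\;u_\zeta(\fg),
\end{equation}
and $u_\zeta(\fb):=u^+u^0$ is a Hopf subalgebra.

Fix $I\subset\{1,\ldots,r\}$. Using only the generators indexed by $I$, we obtain $\fn_I\subset\fb_I\subset\fg_I$, subalgebras $u_I^\pm\subset u^\pm$ and Hopf subalgebras $u_\zeta(\fb_I)\subset u_\zeta(\fg_I)$. We grade the Hopf algebra $u_\zeta(\fg)$ by
\begin{equation}\label{eq:grading}
\deg e_i=1\quad\mbox{and}\quad\deg f_i=-1\qquad\mbox{for }i\notin I,
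\end{equation}
with all other generators in degree zero. This is a coarsening of the grading by the root lattice. The degree zero part of $u^\pm$ is $u_I^\pm$.

\subsubsection{}\label{sec:known}
We use the following known facts.
\begin{enumerate}
\item The Hopf algebras $u_\zeta(\fg)$ and $u_\zeta(\fb)$ satisfy (fg). See \cite[Theorem~6.3 and Corollary~6.5]{MPSW}, and also \cite[\S4]{FW}.
\item We have $E_{u_\zeta(\fg)}\cong\mC[\cN]$ and $E_{u_\zeta(\fb)}\cong\mC[\fn]$, with linear functions in degree $2$, and similarly for $\fg_I$ and $\fb_I$. Restriction in cohomology corresponds to restriction of functions along $\fn\subset\cN$, $\fn_I\subset\fn$ and $\cN\cap\fg_I\subset\cN$. See \cite{GK} and \cite[\S4.3.1]{CEO}.
\end{enumerate}
The identifications in (2) are the ones used to state the theorems of \cite{Co}. We need them only to translate Definition~\ref{def:nat} into those statements, through \eqref{eq:nat}.

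\subsubsection{}\label{sec:torus}
Let $\Gamma$ be the finite group generated by the $K_i$ with $i\notin I$. Let $B\subset H$ be either $u_\zeta(\fb_I)\subset u_\zeta(\fb)$ or $u_\zeta(\fg_I)\subset u_\zeta(\fg)$. By \eqref{eq:tri}, the Hopf subalgebra $A:=Bu^0$ of $H$ is the skew group algebra $B\rtimes\Gamma$. Taking $\Gamma$-invariants is exact, so restriction identifies $\Ext^\bullet_A(M,M)$ with $\Ext^\bullet_B(M,M)^\Gamma$, as in \cite[Lemma~2.1.3]{Co}. In particular it is injective, and $\cV_H^A(M)=\cV_H^B(M)$ for every $H$-module $M$, including $M=\mC$. Hence naturality for $A\subset H$ implies naturality for $B\subset H$.

\subsection{Naturality of support}

The following is \cite[Theorem~3.3.1]{Co}.

\begin{theorem}\label{thm:B}
Every finite dimensional $u_\zeta(\fb)$-module $M$ satisfies
\[\cV_{u_\zeta(\fb_I)}(M)\;=\;\cV_{u_\zeta(\fb)}(M)\cap\mP\fn_I.\]
\end{theorem}
\begin{proof}
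The grading \eqref{eq:grading} on $H=u_\zeta(\fb)$ is non-negative, with $H_0=u_\zeta(\fb_I)u^0$. So $P^+=H$ and $P^-=H_0$ form a triangular structure with $A=H_0$. Apply Theorem~\ref{thm:general} and \ref{sec:torus}.
\end{proof}

\section{The small quantum group}\label{sec:Full}

\subsection{Parabolic subalgebras}

\begin{lemma}\label{lem:tri}
For the grading \eqref{eq:grading}, the subspaces $P^+=u^+u^0u_I^-$ and $P^-=u_I^+u^0u^-$ form a triangular structure on $H=u_\zeta(\fg)$, with $A=u_\zeta(\fg_I)u^0$.
\end{lemma}
\begin{proof}
By the relations recalled in \ref{sec:data}, $P^+$ is the subalgebra generated by $u^0$, all $e_i$, and the $f_i$ with $i\in I$. It is thus a graded Hopf subalgebra contained in $H_{\ge0}$. Likewise, $P^-$ is one contained in $H_{\le0}$. Both have degree zero part $u_I^+u^0u_I^-=A$. By \eqref{eq:tri}, multiplication $P^+\otimes_AP^-\to H$ is surjective and
\[\dim P^+\cdot\dim P^-\;=\;\dim A\cdot\dim H.\]
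As $P^+$ is free over $A$, the surjection is a bijection.
\end{proof}

\subsection{Main results}

For $M\neq0$ we write $\widehat\cV(M)$ for the affine cone over $\cV(M)$, origin included, and we set $\widehat\cV(0)=\varnothing$.

\begin{theorem}\label{thm:G}
Every finite dimensional $u_\zeta(\fg)$-module $M$ satisfies
\begin{enumerate}
\item $\widehat\cV_{u_\zeta(\fg_I)}(M)=\widehat\cV_{u_\zeta(\fg)}(M)\cap\fg_I$;
\item $\widehat\cV_{u_\zeta(\fb)}(M)=\widehat\cV_{u_\zeta(\fg)}(M)\cap\fn$.
\end{enumerate}
\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:general} to the triangular structure of Lemma~\ref{lem:tri}. Naturality for $A$ gives naturality for $u_\zeta(\fg_I)$, by \ref{sec:torus}. Taking $I=\varnothing$ gives naturality for $P^+=u_\zeta(\fb)$. Both equalities now follow from \eqref{eq:nat} by passing to cones.
\end{proof}

For type 1 modules over the big quantum group, parts (1) and (2) are \cite[Theorems~4.2.1 and~4.1.2]{Co} respectively. For arbitrary $M$, part (2) is the equality asked for in \cite[(8.5.3)]{BNPP}, under our hypotheses on $\ell$.

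\begin{remark}
Part (1) applies in particular to tilting modules. As explained in \cite[Theorem~4.2.2]{Co}, this confirms \cite[Conjecture~5.3.3]{CEO}. That conjecture is the hypothesis under which \cite[Theorem~5.4.3]{CEO} parametrises the tensor ideals of abelian type in the category of tilting modules by the nilpotent orbits in $\fg$.
\end{remark}

\begin{remark}
The bound by the Coxeter numbers was used only in \ref{sec:known}(2). The decomposition \eqref{eq:tri} and the finite generation in \ref{sec:known}(1) hold for all odd $\ell>1$, prime to $3$ in the presence of type $G_2$. For all such $\ell$, support is therefore natural in the sense of Definition~\ref{def:nat} for the three inclusions considered above.
\end{remark}

\end{document}
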